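\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\Ri}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\title{Optimal Sampling Conditions for the Reconstruction\\ of Geodesic Subspaces of $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close a finite sample must be to a compact geodesic subspace of $\R^N$, of distortion at most $\delta$ and convexity radius at least $\rho$, for the subspace to be reconstructed. A Hausdorff distance below $\rho/(2\delta(\delta+3))$ suffices to compute the homotopy type, in every dimension and with no curvature assumption. For $\delta\ge2$, no method succeeds at distance $\pi\rho/(2\delta^2)$. For the fundamental group, and for the geometric reconstruction of planar subspaces, we find the sharp constant: the threshold is $(\frac\pi2+O(\frac1\delta))\rho/\delta^2$. In the plane it is attained by an $O(n\log n)$ algorithm. In high dimensions, the constant $\frac\pi2$ fails for the second homology group. We also reconstruct simplicial complexes of any dimension geometrically, by an exhaustive search.
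\end{abstract}

\section{Introduction}
Point clouds often lie near shapes that branch or have corners, such as road networks and unions of surface patches. Given a finite sample $S$ near such a shape $X\subset\R^N$, a \emph{topological} reconstruction recovers invariants of $X$ or, better, its homotopy type. A \emph{geometric} reconstruction returns a subset of $\R^N$ that is homotopy equivalent and Hausdorff-close to $X$.

These shapes have zero reach, so other sampling parameters are needed. Fasy, Komendarczyk, Majhi, and Wenk~\cite{FKMW} proposed the \emph{distortion} $\delta$ and the \emph{convexity radius} $\rho$. They recover the homology and homotopy groups of $X$ when $d_H(X,S)<\rho/(2\delta(3\delta+2))$. They reconstruct a planar $X$ geometrically when $d_H(X,S)<\rho/(\delta(15\delta+2))$, and they leave open the geometric reconstruction of higher-dimensional complexes. In this paper we ask what the best possible sampling condition in these two parameters is.

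\subsection{Review of Related Works}
Table~\ref{tab} sets the closest earlier results beside ours.

\begin{table}[tbh]
\centering\small
\renewcommand{\arraystretch}{1.5}
\caption{Sampling conditions for geodesic subspaces.}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Source}&\textbf{Space} $X$&\textbf{Bound on} $d_H(X,S)$&\textbf{Result}\\\hline
\cite{FKMW}&geodesic&$\frac{\rho}{2\delta(3\delta+2)}$&homology, homotopy groups\\
\cite{FKMW}&planar&$\frac{\rho}{\delta(15\delta+2)}$&geometric\\
\cite{Majhi}&graph&of order $\rho/\delta^3$&homotopy type\\
\cite{KMT}&curvature $\le\kappa$&not uniform in $\delta,\rho$&homotopy type\\
\cite{KMM}&planar graph&not uniform in $\delta,\rho$&geometric\\\hline
Theorem~\ref{thm:type}&geodesic&$\frac{\rho}{2\delta(\delta+3)}$&homotopy type\\
Theorem~\ref{thm:pi1}&geodesic&$\frac{\pi\rho}{2\delta(\delta+11)}$&fundamental group\\
Theorem~\ref{thm:planar}&planar&$\frac{\pi\rho}{2\delta(\delta+11)}$&geometric\\
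Theorem~\ref{thm:geom}&simplicial complex&$\frac{\rho}{2\delta(\delta+3)}$&geometric\\
Theorem~\ref{thm:lower}&planar curve&$\frac{\pi\rho}{2\delta^2}$&no method succeeds\\\hline
\end{tabular}
\end{table}

\paragraph{Reach and Weak Feature Size.}
Unions of balls recover the homotopy type of a submanifold~\cite{NSW}, and nested pairs of complexes recover homology when the weak feature size is positive~\cite{CO}. For sets of positive reach, Attali et al.~\cite{Attali} found tight sampling bounds. They prove tightness by giving two different shapes a common sample, and we do the same. Kurlin~\cite{Kurlin} counts the holes of a planar shape from the persistence of a union of discs.

\paragraph{Path Metrics.}
Following Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev}, several works build a single Vietoris--Rips complex with the homotopy type of $X$, using a path metric on the sample. Majhi~\cite{Majhi} does so for graphs, and Komendarczyk, Majhi, and Tran~\cite{KMT} for spaces of curvature bounded above. See~\cite{OW} for persistent Latschev theorems. The shadow of a Vietoris--Rips complex reconstructs planar graphs~\cite{KMM} and closed curves~\cite{KaMM} geometrically.

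The hypotheses of~\cite{KMT,KMM} require the sample to resolve the intrinsic metric of $X$ up to a factor close to one. No condition in $\delta$ and $\rho$ alone can ensure this (Remark~\ref{rem:wrinkle}). For the same reason, stability theorems for intrinsically close spaces~\cite{Petersen,LM,KMT} do not apply directly. Our method does not estimate the intrinsic metric. In exchange, it uses two complexes instead of one.

\subsection{Our Contribution}
Let $\G_N(\delta,\rho)$ be the class of compact geodesic subspaces of $\R^N$ with distortion at most $\delta$ and convexity radius at least $\rho$. Let $\eps_N(\delta,\rho)$ be the supremum of the $\eps$ with the following property: any two members of the class at Hausdorff distance less than $\eps$ from a common finite set are homotopy equivalent. Define $\eps^1_N(\delta,\rho)$ in the same way, asking only for isomorphic fundamental groups. These thresholds limit every reconstruction method.

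\begin{theorem}[Sampling Thresholds]\label{thm:main}
Let $N\ge2$, $\delta\ge2$, and $\rho>0$.
\begin{enumerate}[(a)]
\item $\dfrac{\rho}{2\delta(\delta+3)}\le\eps_N(\delta,\rho)\le\dfrac{\pi\rho}{2\delta^2}$.
\item Both $\eps_2(\delta,\rho)$ and $\eps^1_N(\delta,\rho)$ lie between $\dfrac{\pi\rho}{2\delta(\delta+11)}$ and $\dfrac{\pi\rho}{2\delta^2}$.
\item There are absolute constants $c_0<\frac\pi2$ and $\delta_0$ such that $\eps_N(\delta,\rho)\le c_0\rho/\delta^2$ for $N\ge22$ and $\delta\ge\delta_0$.
\end{enumerate}
\end{theorem}

The lower bounds are algorithmic and hold for all $\delta\ge1$. They exceed the corresponding bounds of~\cite{FKMW} for every $\delta$. As $\delta\to\infty$, the gain is a factor $3$ for homology, $3\pi$ for the fundamental group, and $15\pi/2$ for planar geometric reconstruction. We know of no earlier upper bound.

Section~\ref{sec:top} recovers the homotopy type. Section~\ref{sec:geom} proves the lower bounds in~(b) and treats geometric reconstruction, first in the plane and then in every dimension. Section~\ref{sec:opt} proves the upper bounds.

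\section{Notation and Background}
We write $A^\eps$ for the open $\eps$-neighborhood of $A\subset\R^N$, and $\bar\gamma$ for the reverse of a path $\gamma$. For standard topology, see~\cite{Hatcher,Spanier}.

\subsection{Distortion and Convexity Radius}
For $x,y\in X\subset\R^N$, let $d_L(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ in $X$. We call $X$ a \emph{geodesic subspace} if this infimum is always finite and attained. A path attaining it is a \emph{geodesic}. The \emph{distortion} of $X$ is the least $\delta$ with $d_L(x,y)\le\delta\norm{x-y}$ for all $x,y\in X$. When it is finite, the two metrics define the same topology. All our geodesic subspaces are compact.

\begin{definition}[Convexity Radius~\cite{Hausmann,FKMW}]\label{def:rho}
The \emph{convexity radius} of $X$ is the supremum of the $r>0$ with the following properties.
\begin{enumerate}[(i)]
\item Points at $d_L$-distance less than $2r$ are joined by a unique geodesic.
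\item If $x,y,z$ have pairwise $d_L$-distances less than $r$, then every $u$ on the geodesic from $x$ to $y$ satisfies $d_L(u,z)\le\max\{d_L(x,z),d_L(y,z)\}$.
\item Unit-speed geodesics $\gamma,\gamma'$ from a common point satisfy $d_L(\gamma(ts),\gamma'(ts'))\le d_L(\gamma(s),\gamma'(s'))$ for $0\le s,s'<r$ and $0\le t\le1$.
\end{enumerate}
\end{definition}

The convexity radius is $L/4$ for a simple closed curve of length $L$, and $\pi R/2$ for a round sphere of radius $R$. It is infinite for a space isometric to a convex Euclidean set. Our reconstruction theorems use only (i) and (ii).

\begin{lemma}[Close Maps]\label{lem:close}
Let $X\in\G_N(\delta,\rho)$. Two maps into $X$ that are pointwise at $d_L$-distance less than $2\rho$ are homotopic, relative to the set on which they agree.
\end{lemma}
\begin{proof}
By compactness, the Arzel\`a--Ascoli theorem, and~(i), a constant-speed geodesic of length less than $2\rho$ depends continuously on its endpoints. Move along these geodesics.
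\end{proof}

\subsection{Simplicial Complexes and Splittings}
A point $z$ of the realization $|\mathcal K|$ of a finite complex is a probability vector on the vertices whose support $\supp z$ is a simplex. The \emph{Vietoris--Rips complex} $\Ri_\alpha(S)$ consists of the non-empty subsets of $S$ of diameter strictly less than $\alpha$.

The next notion is the split coequalizer of category theory~\cite[VI.6]{MacLane}, taken up to homotopy.

\begin{definition}[Splitting]
A \emph{splitting} of a pair of maps $p_1,p_2\colon B\to A$ is a space $P$ with maps $g\colon A\to P$, $k\colon P\to A$, and $h\colon A\to B$ such that
\[
gp_1\simeq gp_2,\qquad gk\simeq\id_P,\qquad p_1h\simeq\id_A,\qquad p_2h\simeq kg .
\]
\end{definition}

\begin{lemma}[Uniqueness of Splittings]\label{lem:split}
Let $(P,g,k,h)$ be a splitting.
\begin{enumerate}[(a)]
\item If $(P',g',k',h')$ is another splitting of the same pair, then $g'kg\simeq g'$, and $g'k\colon P\to P'$ is a homotopy equivalence.
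\item If $\psi\colon P\to P'$ has a homotopy inverse $\psi'$, then $(P',\psi g,k\psi',h)$ is a splitting.
\item With any coefficients, $g_*$ identifies $H_*(P)$ with the cokernel of $p_{1*}-p_{2*}\colon H_*(B)\to H_*(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g'kg\simeq g'p_2h\simeq g'p_1h\simeq g'$. Hence $(g'k)(gk')\simeq g'k'\simeq\id$, and symmetrically $(gk')(g'k)\simeq\id$. This proves~(a), and (b) follows by substitution. For~(c), the map $g_*$ is onto and vanishes on the image of $p_{1*}-p_{2*}$. If $g_*a=0$, then $a=(p_{1*}-p_{2*})h_*a$.
\end{proof}

\section{Topological Reconstruction}\label{sec:top}
In this section and the next, $X\in\G_N(\delta,\rho)$, the sample $S\subset\R^N$ is finite, and $d_H(X,S)<\eps$. We assume $4\delta\eps\le\rho$, which each of our sampling conditions implies. Put
\[
U=S^\eps\supset X,\qquad \Ri=\Ri_{2\eps}(S).
\]
Choose $\xi\colon S\to X$ with $\norm{s-\xi(s)}<\eps$. Define $\varphi\colon U\to|\Ri|$ by giving $\varphi(u)$ coordinates proportional to $\max\{0,\eps-\norm{u-s}\}$. Thus $\supp\varphi(u)$ consists of the sample points at distance less than $\eps$ from $u$. Both $U$ and $\Ri$ are connected, because $X$ is connected and meets every ball of $U$.

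\subsection{Comparing the Sample with the Subspace}
A map in the other direction comes from Hausmann's geodesic simplices~\cite{Hausmann}.

\begin{lemma}[Geodesic Realization]\label{lem:T}
There is a map $T\colon|\Ri|\to X$ that sends each edge $\{s,s'\}$ to the geodesic from $\xi(s)$ to $\xi(s')$ and has the following properties, where $f=T\varphi\colon U\to X$.
\begin{enumerate}[(a)]
\item $d_L(Tz,\xi(s))<4\delta\eps$ for all $s\in\supp z$.
\item $\norm{f(u)-u}<(4\delta+2)\eps$ for all $u\in U$, and $f|_X\simeq\id_X$.
\item If $\norm{s-s'}\le\beta$ for some $s\in\supp z$ and $s'\in\supp z'$, then $d_L(Tz,Tz')<\delta(\beta+10\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\subset X$ have $d_L$-diameter $D<\rho$, and let $A'$ be the union of the geodesics between points of $A$. By Definition~\ref{def:rho}(ii), each point of $A'$ is within $D$ of each point of $A$. A second application of~(ii) shows that $A'$ has diameter $D$. So the \emph{hull} $A\cup A'\cup A''\cup\cdots$ also has diameter $D$.

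For a simplex $\sigma$ of $\Ri$, the set $\xi(\sigma)$ has Euclidean diameter less than $4\eps$, hence $d_L$-diameter less than $4\delta\eps\le\rho$. Order $S$ and define $T$ by induction over the skeleta, starting from $\xi$. If $s$ is the first vertex of $\sigma$ and $z$ lies in the opposite face, send the segment from $s$ to $z$ to the geodesic from $\xi(s)$ to $Tz$. This is continuous, is compatible with faces, and maps $|\sigma|$ into the hull of $\xi(\sigma)$. This proves~(a).

For $s\in\supp\varphi(u)$ we have $\norm{u-\xi(s)}<2\eps$, which gives the first claim of~(b). If $u\in X$, it also gives $d_L(u,f(u))<6\delta\eps<2\rho$, and Lemma~\ref{lem:close} applies. Part~(c) follows from~(a) and $d_L(\xi(s),\xi(s'))\le\delta(\beta+2\eps)$.
\end{proof}

\subsection{Homotopy Type via the Pair Complex}
By Lemma~\ref{lem:T}(b), the complex $\Ri$ carries all the topology of $X$, together with spurious features. In~\cite{FKMW} these are removed by passing to a larger scale. The larger simplices must then have intrinsic diameter below $\rho$. We instead record which \emph{pairs} of small simplices are close. Comparing two points takes only one geodesic, and geodesics are unique up to length $2\rho$.

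\begin{definition}[Pair Complex]
For $\beta\ge2\eps$, the vertices of the \emph{pair complex} $\W_\beta$ are the pairs $(s,s')\in S\times S$ with $\norm{s-s'}\le\beta$. A set of vertices is a simplex if both of its coordinate projections are simplices of $\Ri$. The projections define maps $p_1,p_2\colon|\W_\beta|\to|\Ri|$.
\end{definition}

Thus $\W_\beta$ is a Vietoris--Rips complex at scale $2\eps$ for the maximum metric on pairs. Let $z,z'\in|\Ri|$, and suppose that every point of $\supp z$ is within $\beta$ of every point of $\supp z'$. Then the product vector $(z\otimes z')(s,s')=z(s)z'(s')$ is a point of $|\W_\beta|$, and
\[
p_1(z\otimes z')=z,\qquad p_2(z\otimes z')=z'.
\]

\begin{theorem}[Reconstruction of the Homotopy Type]\label{thm:type}
Let $X\in\G_N(\delta,\rho)$ and let $S\subset\R^N$ be finite, with
\begin{equation}\label{eq:A}
d_H(X,S)<\eps\le\frac{\rho}{2\delta(\delta+3)}.
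\end{equation}
Put $\beta=(4\delta+2)\eps$. Then a space admits a splitting of $p_1,p_2\colon|\W_\beta|\to|\Ri|$ if and only if it is homotopy equivalent to $X$. In particular, with any coefficients,
\[
H_*(X)\cong\coker\bigl(p_{1*}-p_{2*}\colon H_*(\W_\beta)\to H_*(\Ri)\bigr).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:split}, it suffices to find $h$ such that $(X,T,\varphi|_X,h)$ is a splitting. Since $\delta(\beta+10\eps)=4\delta(\delta+3)\eps\le2\rho$, Lemmas~\ref{lem:T}(c) and~\ref{lem:close} give $Tp_1\simeq Tp_2$. Lemma~\ref{lem:T}(b) gives $T\varphi|_X\simeq\id_X$. For $s\in\supp z$ and $s'\in\supp\varphi(Tz)$, we have
\[
\norm{s-s'}\le\norm{s-\xi(s)}+\norm{\xi(s)-Tz}+\norm{Tz-s'}<\eps+4\delta\eps+\eps=\beta .
\]
Hence $h(z)=z\otimes\varphi(Tz)$ defines a map $|\Ri|\to|\W_\beta|$ with $p_1h=\id$ and $p_2h=\varphi T$.
\end{proof}

The formula computes each homology group, in a fixed degree, in time polynomial in $|S|$. A finite model of $X$ can be found as well, although we claim no time bound.

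\begin{corollary}[Finite Model]\label{cor:model}
There is an algorithm that, given rational $S$, $\eps$, and $\delta$ for which~\eqref{eq:A} holds, returns a finite simplicial complex homotopy equivalent to $X$.
\end{corollary}
\begin{proof}
Up to homotopy, a map between finite complexes is simplicial on some iterated barycentric subdivision. A homotopy between two such maps is witnessed by a finite chain of contiguities on a finer subdivision~\cite[Sections 3.4--3.5]{Spanier}. So we can enumerate the finite complexes that admit a splitting, and return the first one.

One exists. Small intrinsic balls contract along geodesics, so $X$ is a neighborhood retract~\cite[Theorem A.7]{Hatcher}. By West's theorem~\cite{West}, a compact absolute neighborhood retract has the homotopy type of a finite complex.
\end{proof}

\begin{remark}[Infinite Distortion]
Suppose only that $(X,d_L)$ is compact, with convexity radius at least $\rho$. Then $\omega(t)=\sup\{d_L(x,y):\norm{x-y}\le t\}$ tends to $0$ with $t$. Replace $4\delta\eps$ by a number $a>\omega(4\eps)$ and take $\beta=a+2\eps$. The same proof gives Theorem~\ref{thm:type} whenever $\omega(a+4\eps)+2a\le2\rho$. This can be arranged for all small $\eps$, so cusps are allowed.
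\end{remark}

\section{Geometric Reconstruction}\label{sec:geom}
We first treat loops, for which Euclidean geometry gains a further factor of $\pi$. Put
\[
w=\frac{4(\delta+1)\eps}{\pi}.
\]
Our sampling condition in the first two subsections is
\begin{equation}\label{eq:B}
d_H(X,S)<\eps\le\frac{\pi\rho}{2\delta(\delta+11)} .
\end{equation}
Since $1+3\pi<11$, it implies
\begin{equation}\label{eq:w}
\delta(w+12\eps)\le2\rho .
\end{equation}

For an edge $e=\{s,s'\}$ of $\Ri$, let $\gamma_e$ be the closed curve that runs along straight segments through $\xi(s),s,s',\xi(s')$ and returns along the geodesic in $X$. It lies in $U$, and its length is less than $\eps+2\eps+\eps+4\delta\eps=\pi w$. We will see that these curves account for all spurious loops.

\subsection{Recovery of the Fundamental Group}
We use two classical facts. By Cauchy's formula, a compact convex planar set of perimeter $L$ has mean width $L/\pi$. So it lies in a strip of width at most $L/\pi$. By Reshetnyak's majorization theorem~\cite{Resh}, for every closed rectifiable curve $\gamma$ in $\R^N$ there are a compact convex set $C\subset\R^2$, possibly degenerate, and a $1$-Lipschitz map $C\to\R^N$ that takes the boundary curve of $C$ to $\gamma$ and preserves its arc length.

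\begin{lemma}[Short Chords]\label{lem:chords}
Up to parametrization and starting point, a closed curve of length $L$ in $\R^N$ has the form $\gamma_1\bar\gamma_2$, where $\norm{\gamma_1(t)-\gamma_2(t)}\le L/\pi$ for all $t$.
\end{lemma}
\begin{proof}
Place the majorizing set $C$ in a horizontal strip of height $L/\pi$. Traverse its upper and lower boundary arcs from a leftmost point to a rightmost point, keeping the abscissae equal. Then apply the $1$-Lipschitz map.
\end{proof}

\begin{theorem}[Fundamental Group]\label{thm:pi1}
Let $X\in\G_N(\delta,\rho)$ and a finite $S\subset\R^N$ satisfy~\eqref{eq:B}. Put $\beta=w+2\eps$ and fix $s_0\in S$. Let $K$ be the normal subgroup of $\pi_1(\Ri,s_0)$ generated by the elements $p_{1*}(a)\,p_{2*}(a)^{-1}$ with $a\in\pi_1(\W_\beta,(s_0,s_0))$. Then
\[
\pi_1(X)\cong\pi_1(\Ri,s_0)/K .
\]
\end{theorem}
\begin{proof}
The homomorphism $T_*$ is onto by Lemma~\ref{lem:T}(b). By~\eqref{eq:w} and Lemmas~\ref{lem:T}(c) and~\ref{lem:close}, we have $Tp_1\simeq Tp_2$ relative to $(s_0,s_0)$. Hence $K\subset\ker T_*$. For the converse, attach $2$-cells to $|\Ri|$ to obtain a space $Q$ with fundamental group $\pi_1(\Ri,s_0)/K$.

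Suppose that $z_1,z_2$ are paths in $|\Ri|$ with common endpoints, and that $z_1(t)\otimes z_2(t)\in|\W_\beta|$ for all $t$. We claim that they are homotopic in $Q$ relative to their endpoints. Join $s_0$ to the two endpoints by paths $c$ and $c'$. Since $\beta\ge2\eps$, the concatenation $(c\otimes c)(z_1\otimes z_2)(\bar c'\otimes\bar c')$ is a loop in $|\W_\beta|$. Its projections are $cz_1\bar c'$ and $cz_2\bar c'$, which proves the claim.

Let $G$ be the one-skeleton of $|\Ri|$, and let $\iota\colon G\to U$ send each edge to the corresponding straight segment. For $s\in S$, let $c_s$ be the linear path from $s$ to $\varphi(s)$ in the simplex $\supp\varphi(s)$. For an edge $e$ from $s$ to $s'$, every vertex used by the path $c_s\cdot\varphi\iota(e)\cdot\bar c_{s'}$ is within $3\eps\le\beta$ of both $s$ and $s'$. By the claim, this path is homotopic to $e$ in $Q$. So the inclusion $G\to Q$ is homotopic to $\varphi\iota$.

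Next, Lemma~\ref{lem:chords} writes $\gamma_e$ as $\gamma_1\bar\gamma_2$ with $\norm{\gamma_1(t)-\gamma_2(t)}<w$. The claim applies to $\varphi\gamma_1$ and $\varphi\gamma_2$, so $\varphi\gamma_e$ is null-homotopic in $Q$. As this holds for every edge, $\varphi\iota$ is homotopic in $Q$ to $\varphi T|_G$, with each vertex $s$ moving along $\varphi([s,\xi(s)])$.

Thus the inclusion $G\to Q$ factors through $T$ up to homotopy. Every edge loop in $\ker T_*$ is therefore null-homotopic in $Q$, which means that $\ker T_*\subset K$.
\end{proof}

A presentation of this group is read off in polynomial time from the two-skeleton of $\Ri$ and the one-skeleton of $\W_\beta$. If $X$ is known to be aspherical, for instance a graph, the group determines its homotopy type.

\subsection{Reconstruction of Planar Subspaces}
Let $N=2$. The closed semialgebraic set $\R^2\setminus U$ has finitely many components. We call the bounded ones \emph{holes}.

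\begin{definition}[Filled Union]
A hole is \emph{thin} if it lies in a strip of width less than $w$. The \emph{filled union} $\widetilde X$ is the union of $U$ and all thin holes.
\end{definition}

The set $\widetilde X$ is open and connected. Recall that a compact connected planar set with connected complement has arbitrarily small neighborhoods that are closed polygonal discs. This applies to each hole, because $U$ is connected.

We also need the mountain climbing lemma~\cite{GPY}. If $u_1,u_2\colon[0,1]\to[a,b]$ are piecewise linear, with $u_i(0)=a$ and $u_i(1)=b$, then $u_1\theta_1=u_2\theta_2$ for some continuous maps $\theta_i\colon[0,1]\to[0,1]$ that fix $0$ and $1$.

\begin{theorem}[Geometric Reconstruction in the Plane]\label{thm:planar}
Let $X\in\G_2(\delta,\rho)$ and a finite $S\subset\R^2$ satisfy~\eqref{eq:B}. Then the inclusion $X\subset\widetilde X$ is a homotopy equivalence, and
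\[
d_H(X,\widetilde X)\le\Bigl(\frac{2(\delta+1)}{\pi}+2\Bigr)\eps .
\]
\end{theorem}
\begin{proof}
Surround the thin holes $H$ by pairwise disjoint polygonal discs $D_H$, so small that $D_H\setminus H\subset U\setminus X$ and $D_H$ lies in a strip of width less than $w$.

\emph{A left inverse.} Fix $H$ and take its strip to be horizontal. Split $\partial D_H$ into two arcs from a leftmost to a rightmost vertex. By the mountain climbing lemma we can traverse them simultaneously, with backtracking, at equal abscissae. The two moving points stay at distance less than $w$. By Lemma~\ref{lem:T}(c) with $\beta=w+2\eps$, and by~\eqref{eq:w}, their images under $f$ stay at $d_L$-distance less than $2\rho$. So $f|_{\partial D_H}$ is null-homotopic by Lemma~\ref{lem:close}. Redefining $f$ inside each $D_H$ gives a map $\widetilde X\to X$ whose restriction to $X$ is $f|_X\simeq\id_X$.

\emph{The curves $\gamma_e$ contract in $\widetilde X$.} Let $E$ be the union of $\gamma_e$ and the bounded components of its complement. It lies in the convex hull of $\gamma_e$, whose perimeter is less than $\pi w$. By Cauchy's formula, $E$ lies in a strip of width less than $w$. A component of $\R^2\setminus U$ misses $\gamma_e$, so if it meets $E$ then it lies in $E$ and is a thin hole. Hence $E\subset\widetilde X$. Since $E$ is compact and connected with connected complement, it has a disc neighborhood in $\widetilde X$.

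\emph{Surjectivity on $\pi_1$.} Take a loop in $\widetilde X$ based at a point $\xi(s_0)$. Push it off the interiors of the discs $D_H$, into $U$. Subdivide it into pieces that each lie in one ball of $U$. It is then homotopic to a polygonal loop that starts and ends with the segment between $\xi(s_0)$ and $s_0$, and otherwise follows edges of $\Ri$. By the previous step, each edge $[s,s']$ can be replaced by the rest of $\gamma_e$. The segments $[s,\xi(s)]$ cancel in pairs and leave a loop in $X$.

By the first step, the inclusion is injective on all homotopy groups. Moreover, $X$ is dominated by an open planar set, so it has the homotopy type of a CW complex~\cite[Proposition A.11]{Hatcher}. A connected open planar set has no higher homotopy groups. The inclusion is therefore an isomorphism on all homotopy groups, and Whitehead's theorem applies.

Finally, every point of a thin hole is within $w/2$ of $U$, and $U\subset X^{2\eps}$.
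\end{proof}

\begin{algo}[Planar Reconstruction]
The input is a set $S$ of $n$ points in $\R^2$ and the numbers $\eps$ and $\delta$.
\begin{enumerate}
\item Compute the boundary of $U=S^\eps$ and its holes from the Voronoi diagram of $S$.
\item For each hole, compute the width of the convex hull of its corners.
\item Return $U$ together with the holes of width less than $4(\delta+1)\eps/\pi$.
\end{enumerate}
\end{algo}

The boundary of $U$ has $O(n)$ arcs. They bend into the holes, so a hole has the same convex hull as its corners. The algorithm therefore takes $O(n\log n)$ time in the real RAM model.

\subsection{Reconstruction in Higher Dimensions}
We return to arbitrary $N$, with condition~\eqref{eq:A} and $\beta=(4\delta+2)\eps$. A splitting lets us certify a candidate reconstruction without knowing $X$.

\begin{definition}[Admissible Set]
A compact set $P\subset\R^N$ is \emph{admissible} if $d_H(P,S)<\eps$ and there is a splitting $(P,g,k,h)$ of $p_1,p_2\colon|\W_\beta|\to|\Ri|$ with $g\varphi|_P\simeq\id_P$.
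\end{definition}

Admissibility depends only on $S$, $\eps$, and $\delta$. We call $X$ \emph{approximable} if, for every $\eta>0$, there are a compact polyhedron $P\subset X^\eta$ and a homotopy equivalence $\psi\colon X\to P$ that moves points by less than $\eta$. Geometric simplicial complexes of any dimension are approximable. So are compact smooth submanifolds, by secant approximation, and topologically embedded finite $d$-complexes with $2d+1\le N$, by general position.

\begin{theorem}[Geometric Reconstruction in $\R^N$]\label{thm:geom}
Let $X\in\G_N(\delta,\rho)$ and a finite $S\subset\R^N$ satisfy~\eqref{eq:A}.
\begin{enumerate}[(a)]
\item Admissible sets exist. Every admissible $P$ satisfies $d_H(P,X)<2\eps$ and has a homotopy equivalence $P\to X$ that moves points by less than $(4\delta+2)\eps$.
\item There is an algorithm that, given rational $S$, $\eps$, and $\delta$, returns an admissible polyhedron whenever $X$ is approximable.
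\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be compact with $d_H(P,S)<\eps$. We claim that $P$ is admissible if and only if $f|_P$ is a homotopy equivalence. Suppose $P$ is admissible, and compare its splitting with the splitting of $X$ from Theorem~\ref{thm:type}. By Lemma~\ref{lem:split}(a), $Tk$ is a homotopy equivalence, and
\[
f|_P=T\varphi|_P\simeq Tkg\varphi|_P\simeq Tk .
\]
Conversely, let $\psi$ be a homotopy inverse of $f|_P$. Lemma~\ref{lem:split}(b) gives a splitting with $g=\psi T$, and then $g\varphi|_P=\psi f|_P\simeq\id_P$. This proves the claim. Part~(a) now follows from Lemma~\ref{lem:T}(b), which shows in particular that $X$ itself is admissible.

For~(b), consider polyhedra $P$ with rational vertices. The condition $d_H(P,S)<\eps$ is decidable. When it holds, subdivide $P$ until the closed star of each vertex $v$ lies in the open $\eps$-ball about some $\kappa(v)\in S$. Then $\kappa$ is a simplicial map to $\Ri$. It is homotopic to $\varphi|_P$, since $\kappa(u)$ lies in the simplex $\supp\varphi(u)$ for all $u\in P$. As in Corollary~\ref{cor:model}, we can therefore enumerate the admissible rational polyhedra, and we return the first one.

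It remains to show that one exists. Take $P$ and $\psi$ from the definition of approximability, with $\eta<\eps-d_H(X,S)$. After a small perturbation, $P$ has rational vertices. We have $d_H(P,S)<\eps$, and the segments $[x,\psi(x)]$ lie in $U$. Hence $f\psi\simeq f|_X\simeq\id_X$, and $f|_P$ is a homotopy equivalence.
\end{proof}

\section{Optimality of the Sampling Conditions}\label{sec:opt}
To defeat every reconstruction method, it is enough to find two close shapes with different topology.

\begin{lemma}[Common Sample]\label{lem:common}
If $X,Y\subset\R^N$ are compact and $d_H(X,Y)<2\eps$, then some finite set $S$ satisfies $d_H(X,S)<\eps$ and $d_H(Y,S)<\eps$.
\end{lemma}
\begin{proof}
Consider the midpoints of the pairs $(x,y)\in X\times Y$ with $\norm{x-y}\le d_H(X,Y)$. They form a compact set within Hausdorff distance $\frac12d_H(X,Y)$ of both $X$ and $Y$. Take a sufficiently dense finite subset.
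\end{proof}

With Theorem~\ref{thm:type}, this gives a stability statement of the kind conjectured in~\cite{FKMW}: members of $\G_N(\delta,\rho)$ at Hausdorff distance less than $\rho/(\delta(\delta+3))$ are homotopy equivalent.

\subsection{A Circle and an Arc}
The two factors of $\delta$ have different sources. Wrinkles let a circle of convexity radius $\rho$ shrink to Euclidean radius about $\rho/\delta$. An arc can then follow that circle except for a fraction $1/\delta$ of it.

\begin{theorem}[Planar Obstruction]\label{thm:lower}
For $\delta\ge2$, the class $\G_2(\delta,\rho)$ contains a simple closed curve and an arc that are both at Hausdorff distance less than $\pi\rho/(2\delta^2)$ from one finite set.
\end{theorem}
\begin{proof}
Put $\theta=\pi/\delta$. Choose $R$ slightly larger than $\rho/\delta$, so that
\[
R<\frac{2\rho}{\pi}\qquad\text{and}\qquad 2R\sin\frac\theta2<\frac{\pi\rho}{\delta^2}.
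\]
Let $Y=\{Re^{it}:|t|\le\pi-\theta\}$. It is isometric to an interval, so its convexity radius is infinite. The ratio of arc to chord increases with the angle, so its distortion is $(\pi-\theta)/\sin\theta$. This is at most $\pi/\theta=\delta$, because $\sin\theta\ge\theta-\theta^3/6\ge\theta-\theta^2/\pi$ for $\theta\le\pi/2$. The Hausdorff distance from $Y$ to the full circle is $2R\sin(\theta/2)$.

Put $\lambda=2\rho/(\pi R)>1$ and $a=\sqrt{\lambda^2-1}$. Let $X_m$ be the simple closed curve
\[
\gamma(t)=R\exp\bigl(it+a\operatorname{dist}(t,\tfrac{2\pi}{m}\mathbb Z)\bigr).
\]
We have $R\le|\gamma|\le Re^{a\pi/m}$, and $|\gamma'|=\lambda|\gamma|$ away from the corners. The length is at least $2\pi R\lambda=4\rho$, so the convexity radius is at least $\rho$.

Take two points of $X_m$ whose arguments differ by $\alpha\le\pi$. Their intrinsic distance is at most $\lambda Re^{a\pi/m}\alpha$. Their Euclidean distance is at least $2R\sin(\alpha/2)\ge2R\alpha/\pi$. So the distortion is at most $(\rho/R)e^{a\pi/m}$, which is less than $\delta$ for large $m$.

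Since $X_m$ converges to the circle of radius $R$, we have $d_H(X_m,Y)<\pi\rho/\delta^2$ for large $m$. Now apply Lemma~\ref{lem:common}.
\end{proof}

Together with Theorems~\ref{thm:type}, \ref{thm:pi1}, and~\ref{thm:planar}, this proves parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:wrinkle}
A thickening of $X_m$ by any fixed amount contains the round circle once $m$ is large. It then shortens long geodesics by a factor of at least about $\lambda$, and $\lambda$ is close to $2\delta/\pi$. For large $\delta$, the conditions of~\cite{KMT,KMM} thus force $d_H(X_m,S)\to0$ as $m\to\infty$. Conditions~\eqref{eq:A} and~\eqref{eq:B} do not depend on $m$.
\end{remark}

\subsection{A Sphere and a Disc}
One might expect the constant $\frac\pi2$ to govern the homotopy type in every dimension. It does not, because a sphere can be sheared so that its antipodal chords keep length $2$ while all its horizontal sections become shorter than $2\pi$.

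The wrinkles now come from Nash's theorem~\cite[Theorem 2]{Nash}: every closed smooth Riemannian surface embeds isometrically in an arbitrarily small ball of $\R^{17}$.

\begin{lemma}[Wrinkling]\label{lem:nash}
Let $M$ be a round two-sphere or a flat rectangle. Let $\Phi\colon M\to\R^5$ be smooth, with $\norm{d\Phi}<1$ and $\norm{\Phi(p)-\Phi(q)}\ge d_M(p,q)/\delta$ for all $p,q$. Then there are geodesic subspaces of $\R^{22}$, isometric to $M$ and of distortion at most $\delta$, arbitrarily Hausdorff-close to $\Phi(M)\times\{0\}$.
\end{lemma}
\begin{proof}
The metric tensor of $M$ minus the pullback of the Euclidean one is a Riemannian metric. Let $\Psi$ embed it isometrically in a small ball about $0\in\R^{17}$. For the rectangle, first extend the metric to a torus. Then $(\Phi,\Psi)$ embeds $M$ isometrically, and its chords are at least as long as those of $\Phi$.
\end{proof}

\begin{theorem}[Higher-Dimensional Obstruction]\label{thm:sphere}
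There are $c_0<\frac\pi2$ and $\delta_0$ such that, for $\delta\ge\delta_0$, the class $\G_{22}(\delta,\rho)$ contains a two-sphere and a disc that are both at Hausdorff distance less than $c_0\rho/\delta^2$ from one finite set.
\end{theorem}
\begin{proof}
By scaling, we may assume $\rho=\delta$.

\emph{The sphere.} Fix a small $\tau\in(0,\frac18]$, independent of $\delta$. On the unit sphere define
\[
F(x,y,z)=\bigl(x,\;y,\;z+\tau(x^2-y^2)\bigr),
\]
and let $Z$ be its image. Take unit vectors $u,v$ at angle $\alpha$. The function $x^2-y^2$ is even and $2$-Lipschitz, so its values at $u$ and $v$ differ by at most $2\min\{\alpha,\pi-\alpha\}$. The concave function $2\sin(\alpha/2)-2\alpha/\pi$ vanishes at $0$ and $\pi$ and equals $\sqrt2-1$ at $\pi/2$. It is therefore at least $\frac14\min\{\alpha,\pi-\alpha\}$. Hence
\[
\norm{F(u)-F(v)}\ge2\alpha/\pi .
\]
Regard $F$ as a map from the round sphere of radius $2\delta/\pi$, whose convexity radius is $\delta$. For large $\delta$, Lemma~\ref{lem:nash} gives spheres $X\in\G_{22}(\delta,\delta)$ arbitrarily close to $Z$.

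\emph{The sections of $Z$.} The surface $Z$ has equation $x^2+y^2+(z-\tau(x^2-y^2))^2=1$, and its heights fill $[-1,1]$. Its section at height $\cos t$, for $t\in[0,\pi]$, is $\sin t\cdot C_t$. Here $C_t$ is the polar curve whose radius $r(t,\theta)$ is the unique positive root of
\[
r^2(1-2\tau\cos t\cos2\theta)+\tau^2r^4\sin^2t\cos^22\theta=1 .
\]
The root is smooth in $(t,\theta)$ and tends to $1$ in $C^2$ as $\tau\to0$. We take $\tau$ so small that every $C_t$ is convex.

Each section lies in the closed unit disc. None is the unit circle, since that would require $\cos t=\tau\cos2\theta$ for all $\theta$. So each has length less than $2\pi$. By compactness, all these lengths are at most $2c_1$ for some $c_1<\pi$. Parametrize $C_t$ at constant speed, starting at $\theta=0$, and multiply by $\sin t$. This gives a smooth map $\Gamma\colon[0,\pi]\times[-1,1]\to\R^2$ such that $\Gamma(t,\cdot)$ traverses the section at height $\cos t$ with speed at most $c_1$.

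\emph{The disc.} Fix $c>c_1$, $\zeta>0$, and $c_0$ with $\sqrt{c^2+\zeta^2}<2c_0<\pi$. For a large $\Lambda$, let $M=[0,\pi\Lambda]\times[-c,c]$. Let $q\colon[0,\pi\Lambda]\to[-\zeta,\zeta]$ be smooth and non-increasing, with $q'=-2$ near both ends. Define
\[
\Phi(a,b)=\Bigl(\Gamma\bigl(\tfrac a\Lambda,\tfrac bc\bigr),\;\cos\tfrac a\Lambda,\;\tfrac b\delta,\;\tfrac{q(a)}\delta\Bigr)\in\R^5 .
\]
Then $\norm{\partial_a\Phi}^2+\norm{\partial_b\Phi}^2\le(c_1/c)^2+O(\Lambda^{-2})+O(\delta^{-2})$. This is less than $1$ if we fix $\Lambda$ large and then take $\delta$ large.

For large $\delta$, the function $\cos(a/\Lambda)+q(a)/\delta$ has derivative at most $-2/\delta$ everywhere. The second term ensures this near the ends, and the first does so elsewhere. The last three coordinates of $\Phi$ therefore give
\[
\norm{\Phi(a,b)-\Phi(a',b')}^2\ge\frac{2(a-a')^2+(b-b')^2}{\delta^2}.
\]
By Lemma~\ref{lem:nash}, there are discs $Y\in\G_{22}(\delta,\delta)$ arbitrarily close to $\Phi(M)$.

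The first three coordinates of $\Phi$ map $M$ onto $Z$, and the last two have norm at most $\sqrt{c^2+\zeta^2}/\delta$. We can thus arrange $d_H(X,Y)<2c_0/\delta=2c_0\rho/\delta^2$. Lemma~\ref{lem:common} completes the proof, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}
The threshold for recovering the homotopy type has order $\rho/\delta^2$ in every dimension $N\ge2$. Its leading constant is $\frac\pi2$ in the plane, and the same constant governs the fundamental group in every dimension. We have not found the constant for the full homotopy type when $N\ge3$. Our bounds place it between $\frac12$ and $\frac\pi2$, and strictly below $\frac\pi2$ for $N\ge22$. The number $22$ comes only from the use of Nash's theorem and is unlikely to be the least possible.

Two algorithmic questions also remain. Homology, the fundamental group, and the planar reconstruction are computed in polynomial time, but Corollary~\ref{cor:model} and Theorem~\ref{thm:geom}(b) rely on exhaustive search. An efficient version, even for complexes in $\R^3$, would be useful. Finally, we do not know whether an admissible polyhedron always exists when $X$ is wildly embedded.

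\begin{thebibliography}{99}\small
\bibitem{Attali} D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson and M.~Wintraecken, Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds, in \emph{Proc. 40th Sympos. Comput. Geom.} (2024).
\bibitem{CO} F.~Chazal and S.~Y. Oudot, Towards persistence-based reconstruction in Euclidean spaces, in \emph{Proc. 24th Sympos. Comput. Geom.} (2008) 232--241.
\bibitem{FKMW} B.~T. Fasy, R.~Komendarczyk, S.~Majhi and C.~Wenk, On the reconstruction of geodesic subspaces of $\R^N$, \emph{Internat. J. Comput. Geom. Appl.} \textbf{32} (2022); arXiv:1810.10144.
\bibitem{GPY} J.~E. Goodman, J.~Pach and C.~K. Yap, Mountain climbing, ladder moving, and the ring-width of a polygon, \emph{Amer. Math. Monthly} \textbf{96} (1989) 494--510.
\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology} (Cambridge University Press, 2002).
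\bibitem{Hausmann} J.-C. Hausmann, On the Vietoris--Rips complexes and a cohomology theory for metric spaces, in \emph{Prospects in Topology} (Princeton University Press, 1995) 175--188.
\bibitem{KaMM} K.~Kawamura, S.~Majhi and A.~Mitra, The shadow of Vietoris--Rips complexes in limits, arXiv:2601.01359.
\bibitem{KMM} R.~Komendarczyk, S.~Majhi and A.~Mitra, Vietoris--Rips shadow for Euclidean graph reconstruction, arXiv:2506.01603.
\bibitem{KMT} R.~Komendarczyk, S.~Majhi and W.~Tran, Topological stability and Latschev-type reconstruction theorems for spaces of curvature bounded above, arXiv:2406.04259.
\bibitem{Kurlin} V.~Kurlin, A fast and robust algorithm to count topologically persistent holes in noisy clouds, arXiv:1312.1492.
\bibitem{Latschev} J.~Latschev, Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold, \emph{Arch. Math.} \textbf{77} (2001) 522--528.
\bibitem{LM} S.~Lim and F.~M\'emoli, The $G$-Gromov--Hausdorff distance and equivariant topology, arXiv:2506.15414.
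\bibitem{MacLane} S.~Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed. (Springer, 1998).
\bibitem{Majhi} S.~Majhi, Vietoris--Rips complexes of metric spaces near a metric graph, \emph{J. Appl. Comput. Topol.} \textbf{7} (2023); arXiv:2204.14234.
\bibitem{Nash} J.~Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} \textbf{63} (1956) 20--63.
\bibitem{NSW} P.~Niyogi, S.~Smale and S.~Weinberger, Finding the homology of submanifolds with high confidence from random samples, \emph{Discrete Comput. Geom.} \textbf{39} (2008) 419--441.
\bibitem{OW} S.~Oudot and L.~Waas, Function-Rips complexes in persistent homotopy theory: Stability and persistent Latschev theorems, arXiv:2603.23460.
\bibitem{Petersen} P.~Petersen, A finiteness theorem for metric spaces, \emph{J. Differential Geom.} \textbf{31} (1990) 387--395.
\bibitem{Resh} Yu.~G. Reshetnyak, Inextensible mappings in a space of curvature no greater than $K$, \emph{Siberian Math. J.} \textbf{9} (1968) 683--689.
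\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic Topology} (McGraw-Hill, 1966).
\bibitem{West} J.~E. West, Mapping Hilbert cube manifolds to ANR's: A solution of a conjecture of Borsuk, \emph{Ann. of Math.} \textbf{106} (1977) 1--18.
\end{thebibliography}
\end{document}
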